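\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\kD}{{\mathcal D}}
\newcommand{\kH}{{\mathcal H}}
\newcommand{\gotH}{{\mathfrak H}}
\newcommand{\gl}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Scattering matrices, Weyl functions\\ and Cayley transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Abstract:}

\noindent
Behrndt, Malamud and Neidhardt expressed the scattering matrix of two
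selfadjoint extensions of a simple symmetric operator with finite deficiency
indices through the Weyl function of a boundary triplet. We give a short proof
of their theorem in full generality. At a nonreal point their formula is the
matrix of a Cayley transform acting between two defect subspaces, and it passes
to the real axis by the theorems of Fatou and Plancherel. No stationary
representation of the wave operators or of the scattering matrix is used.
\end{quote}

\tableofcontents

\section{Introduction}

Consider the expression $-\frac{d^2}{dx^2}+q$ on $\bR_+$, with a real potential
$q\in L^1_{loc}([0,\infty))$ for which $\infty$ is in the limit point case. Let
$L_\infty$ be its Dirichlet realization in $L^2(\bR_+)$, and let $L_\Theta$,
$\Theta\in\bR$, be the realization with $f'(0)=\Theta f(0)$. For nonreal $z$
there is exactly one square integrable solution $y_z$ of $-y''+qy=zy$ with
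$y_z(0)=1$, and $m(z)=y_z'(0)$ is the Titchmarsh-Weyl function. The combination
$y_{\bar z}-s(z)y_z$ satisfies the boundary condition of $L_\Theta$ precisely
when
\begin{equation}\label{scalar}
s(z)=\frac{\Theta-\overline{m(z)}}{\Theta-m(z)}.
\end{equation}
If $z=\gl+i\eps$ with small $\eps>0$, one may think of $y_{\bar z}$ and $y_z$ as
an incoming and an outgoing wave. It is then natural to expect that $s(\gl+i0)$
is the scattering matrix of $\{L_\Theta,L_\infty\}$.

This is true, and it is a special case of the main theorem of J.~Behrndt,
M.M.~Malamud and H.~Neidhardt in \cite{BMN08} (Theorem~3.8 there). They consider
a simple symmetric operator $A$ with equal finite deficiency indices, a boundary
triplet for $A^*$ with Weyl function $M$, the extension $A_0$ distinguished by
the triplet, and the extension $A_\Theta$ given by an arbitrary selfadjoint
relation $\Theta$. Put $M(\gl)=M(\gl+i0)$ and $\kH_\gl=\ran(\imag M(\gl))$. The
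theorem says that the absolutely continuous part of $A_0$ has a spectral
representation in $L^2(\bR,\mu_L,\kH_\gl)$ in which the scattering matrix of
$\{A_\Theta,A_0\}$ is
\begin{equation}\label{intro}
S_\Theta(\gl)=I_{\kH_\gl}+2i\sqrt{\imag M(\gl)}\,
\bigl(\Theta-M(\gl)\bigr)^{-1}\sqrt{\imag M(\gl)}.
\end{equation}

Related formulas were found earlier by S.T.~Kuroda \cite{Ku} for finite rank
perturbations and by V.M.~Adamyan and B.S.~Pavlov \cite{AP} for selfadjoint
extensions. The proof in \cite{BMN08} passes to an auxiliary scattering system
with an identification operator, builds a direct integral from spectral forms,
applies the stationary representation theorem \cite[Corollary~18.9]{BW}, and
then changes the spectral representation. A second proof in \cite{BMN09} also
starts from an abstract representation theorem for scattering matrices, and
\cite{BMN17} extends the result to trace class resolvent differences. Under
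other hypotheses, formulas of this type have been obtained from a functional
model \cite{CKS}, from the invariance principle and the Birman-Yafaev stationary
scheme \cite{MP}, and by evaluating a double Abel limit with Hardy space
projections \cite{Ad}.

Our aim is a proof of \eqref{intro} that stays close to the picture behind
\eqref{scalar}. Let $z=\gl+i\eps$. We identify the defect subspaces at $z$ and
$\bar z$ isometrically with the boundary space and make two observations.
\begin{enumerate}
\item[(a)] The Cayley transform $(A_\Theta-\bar z)(A_\Theta-z)^{-1}$ maps the
defect subspace at $\bar z$ onto the one at $z$. Its matrix is the right hand
side of \eqref{intro} with $z$ in place of $\gl$ (Lemma~\ref{cayley}).
\item[(b)] For every $f$ and a.e.\ $\gl$, the vector
$\sqrt{\eps/\pi}\,(A_0-\gl\mp i\eps)^{-1}f$ is asymptotically a defect vector as
$\eps\to+0$. Its coordinates are the same for both signs, and they define the
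spectral representation (Lemmas~\ref{asymp} and~\ref{spec}).
\end{enumerate}
The Cayley transform also maps $(A_\Theta-\bar z)^{-1}g$ to
$(A_\Theta-z)^{-1}g$. By Plancherel's theorem these two vectors encode the past
and the future of the state $g$, and \eqref{intro} follows. Apart from the
finite-dimensional limit in the formula itself, every error term is only acted
on by isometries. For this reason we need neither smoothness nor uniform
integrability, and no limit has to be taken under a spectral integral. From
scattering theory we use only the existence and completeness of the wave
operators. As in \cite{BMN08}, this is presupposed by the statement of the
theorem.

Several ingredients are known. Observation (a) is von Neumann's description of
selfadjoint extensions, written in the coordinates of a boundary triplet.
Products of Cayley transforms and the corresponding unitary matrices at nonreal
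points appear in A.~Pushnitski's work on the spectral shift function \cite{Pu}.
N.~Azamov \cite{Az} constructs spectral representations and scattering matrices
by limits from nonreal points. The formula for the spectral representation on
defect vectors comes from the usual model of a simple symmetric operator, cf.\
\cite{DM95}. Passing from Abel means to resolvents by Plancherel's theorem is the
standard first step of the stationary method, see \cite{KK,Y}. What is new here,
as far as we know, is the use of (b) to deduce \eqref{intro} directly from (a).

Section~\ref{two} lists the standard facts that we need. Section~\ref{three}
contains the three lemmas and the proof of the theorem, and Section~\ref{four}
returns to the operators $L_\Theta$.

{\bf Notations.} Hilbert spaces are separable, and scalar products are linear in
the first argument. We write $[\kH,\gotH]$ for the bounded operators from $\kH$
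to $\gotH$ and $[\kH]$ for $[\kH,\kH]$. Lebesgue measure is $\mu_L$, and
``a.e.'' refers to it. The indicator function of a set $\delta$ is
$\chi_\delta$. For a selfadjoint operator $H$, the projection onto its
absolutely continuous subspace $\gotH^{ac}(H)$ is $P^{ac}(H)$, and $H^{ac}$ is
the part of $H$ in that subspace.

\section{Preliminaries from extension theory}\label{two}

\subsection{Boundary triplets and Weyl functions}

Let $A$ be a densely defined closed symmetric operator in a Hilbert space
$\gotH$ with deficiency indices $n_+(A)=n_-(A)=n<\infty$. The facts in this
subsection can be found in \cite{DM91,DM95}.

\begin{defn}
A {\it boundary triplet} $\Pi=\{\kH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of a
Hilbert space $\kH$ and a surjective linear map
$\Gamma=(\Gamma_0,\Gamma_1)^\top:\dom(A^*)\to\kH\oplus\kH$ such that
\begin{equation*}
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),
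\qquad f,g\in\dom(A^*).
\end{equation*}
\end{defn}

One has $\dim\kH=n$. The selfadjoint extensions of $A$ in $\gotH$ are the
operators $A_\Theta=A^*\!\upharpoonright\Gamma^{-1}\Theta$, where $\Theta$ is a
selfadjoint relation in $\kH$. Such a relation is an $n$-dimensional subspace of
$\kH\oplus\kH$ whose elements $(h,h')^\top$ satisfy $(h',h)\in\bR$. One of these
extensions is $A_0:=A^*\!\upharpoonright\ker(\Gamma_0)$. We write
$R_0(z)=(A_0-z)^{-1}$ and $R_\Theta(z)=(A_\Theta-z)^{-1}$.

For $z\in\bC\setminus\bR$ the map $\Gamma_0$ is a bijection from $\ker(A^*-z)$
onto $\kH$. Its inverse $\gamma(z)\in[\kH,\gotH]$ is the {\it $\gamma$-field},
and $M(z):=\Gamma_1\gamma(z)$ is the {\it Weyl function}. The operator
\begin{equation*}
T(z):=\bigl(\Theta-M(z)\bigr)^{-1}
\end{equation*}
belongs to $[\kH]$, and $\gamma$, $M$, $T$ are holomorphic on $\bC\setminus\bR$.
For nonreal $z$ and $\mu$ we have
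\begin{align}
\gamma(z)-\gamma(\mu)&=(z-\mu)R_0(z)\gamma(\mu),\label{gamma}\\
M(z)-M(\mu)^*&=(z-\bar\mu)\gamma(\mu)^*\gamma(z),\label{weyl}\\
R_\Theta(z)&=R_0(z)+\gamma(z)T(z)\gamma(\bar z)^*.\label{krein}
\end{align}
The last identity is Krein's resolvent formula. From \eqref{weyl} one gets
$M(\bar z)=M(z)^*$ and
\begin{equation}\label{imm}
\imag M(z)=(\imag z)\,\gamma(z)^*\gamma(z)
=(\imag z)\,\gamma(\bar z)^*\gamma(\bar z),
\end{equation}
so $\imag M(z)$ is positive and invertible for $\imag z>0$. Finally, $A$ is
{\it simple} if and only if
\begin{equation}\label{dense}
\kD:=\spa\bigl\{\gamma(\mu)u:\mu\in\bC\setminus\bR,\ u\in\kH\bigr\}
\end{equation}
is dense in $\gotH$.

\subsection{Boundary values}\label{bv}

We use two classical forms of Fatou's theorem, see e.g.\ \cite{Don,Y}.

First, the Poisson integral of a finite positive Borel measure on $\bR$
converges a.e.\ to the density of its absolutely continuous part. Let $E_0$ be
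the spectral measure of $A_0$ and let $f\in\gotH$. The Poisson integral of
$(E_0(\cdot)f,f)$ at $\gl+i\eps$ equals
$\frac{\eps}{\pi}\|R_0(\gl\pm i\eps)f\|^2$ for either sign. Hence
\begin{equation}\label{p}
p_f(\gl):=\lim_{\eps\to+0}\sqrt{\eps/\pi}\,\|R_0(\gl\pm i\eps)f\|
\end{equation}
exists a.e., and for all Borel sets $\delta\subseteq\bR$
\begin{equation}\label{fatou}
\int_\delta p_f(\gl)^2\,d\gl=\|E_0(\delta)P^{ac}(A_0)f\|^2\le\|f\|^2.
\end{equation}

Second, a holomorphic matrix function with nonnegative imaginary part in the
upper half-plane has finite boundary values a.e. This applies to $M$. It also
applies to $T$, because
\begin{equation}\label{pair}
\bigl(T(z)u,\;u+M(z)T(z)u\bigr)^\top\in\Theta,\qquad u\in\kH,
\end{equation}
gives $\imag(T(z)u,u)=\imag(M(z)T(z)u,T(z)u)\ge0$. Thus $M(\gl):=M(\gl+i0)$ and
$T(\gl):=T(\gl+i0)$ exist for a.e.\ $\gl$. At such a point \eqref{pair} remains
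true with $\gl$ in place of $z$. The pairs in it form an $n$-dimensional space,
so they exhaust $\Theta$. This means that
\begin{equation}\label{tlim}
T(\gl)=\bigl(\Theta-M(\gl)\bigr)^{-1}\in[\kH]\qquad\text{for a.e. }\gl\in\bR.
\end{equation}

For $\imag z>0$ and for a.e.\ $\gl\in\bR$ we put
\begin{equation*}
N(z):=\sqrt{\imag M(z)},\qquad N(\gl):=\sqrt{\imag M(\gl)}=N(\gl+i0),
\end{equation*}
and $\kH_\gl:=\ran(\imag M(\gl))=\ran N(\gl)$. The space
$L^2(\bR,\mu_L,\kH_\gl)$ is the closed subspace of $L^2(\bR,\mu_L,\kH)$ formed
by the functions $h$ with $h(\gl)\in\kH_\gl$ a.e.

\section{The scattering matrix and the Weyl function}\label{three}

We keep the setting of Section~\ref{two} and assume that $A$ is simple. The
Kuroda-Birman theorem \cite[Theorem~XI.9]{RS} states that two selfadjoint
operators whose resolvents differ by a trace class operator have complete wave
operators. By \eqref{krein} the difference $R_\Theta(i)-R_0(i)$ has finite rank.
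Hence the {\it wave operators}
\begin{equation*}
W_\pm:=\slim_{t\to\pm\infty}e^{itA_\Theta}e^{-itA_0}P^{ac}(A_0)
\end{equation*}
exist and map $\gotH^{ac}(A_0)$ isometrically onto $\gotH^{ac}(A_\Theta)$. The
{\it scattering operator} is $S_\Theta:=W_+^*W_-$. A {\it spectral
representation} of $A_0^{ac}$ in $L^2(\bR,\mu_L,\kH_\gl)$ is a unitary map from
$\gotH^{ac}(A_0)$ onto this space that turns $A_0^{ac}$ into multiplication by
$\gl$. The {\it scattering matrix} $\{S_\Theta(\gl)\}$ is the family of
operators by which $S_\Theta$ then acts.

From now on
\begin{equation*}
z=z_+=\gl+i\eps,\qquad \bar z=z_-=\gl-i\eps,\qquad \gl\in\bR,\quad\eps>0.
\end{equation*}
We define $V_\pm(z)\in[\kH,\gotH]$ by
\begin{equation}\label{polar}
\sqrt\eps\,\gamma(z_\pm)=V_\pm(z)N(z).
\end{equation}
By \eqref{imm} this is a polar decomposition, and $V_\pm(z)$ is an
{\it isometry} from $\kH$ onto $\ker(A^*-z_\pm)$.

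\begin{lem}\label{cayley}
The unitary operator $U(z):=(A_\Theta-\bar z)(A_\Theta-z)^{-1}$ satisfies
\begin{equation*}
U(z)V_-(z)=V_+(z)\Sigma(z),\qquad\text{where}\quad
\Sigma(z):=I_\kH+2iN(z)T(z)N(z).
\end{equation*}
In particular, $\Sigma(z)$ is unitary.
\end{lem}

\begin{proof}
We have $U(z)=I+2i\eps R_\Theta(z)$. By \eqref{krein}, \eqref{gamma} and
\eqref{imm},
\begin{equation*}
\begin{split}
U(z)\gamma(\bar z)&=\bigl(I+2i\eps R_0(z)\bigr)\gamma(\bar z)
+2i\eps\,\gamma(z)T(z)\gamma(\bar z)^*\gamma(\bar z)\\
&=\gamma(z)\bigl(I_\kH+2iT(z)N(z)^2\bigr).
\end{split}
\end{equation*}
Multiplying by $\sqrt\eps$ and using \eqref{polar} gives
$U(z)V_-(z)N(z)=V_+(z)\Sigma(z)N(z)$, and $N(z)$ is invertible. Since $U(z)$ and
$V_\pm(z)$ are isometric, so is the matrix $\Sigma(z)$.
\end{proof}

The next lemma describes the resolvent of $A_0$ near the real axis. The symbol
$o(1)$ denotes a vector whose norm tends to zero.

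\begin{lem}\label{asymp}
There is a contraction $F:\gotH\to L^2(\bR,\mu_L,\kH_\gl)$ with
\begin{equation}\label{defF}
\bigl(F\gamma(\mu)u\bigr)(\gl)=\frac{1}{\sqrt\pi}\,\frac{N(\gl)u}{\gl-\mu},
\qquad\mu\in\bC\setminus\bR,\quad u\in\kH.
\end{equation}
For every $f\in\gotH$ and a.e.\ $\gl\in\bR$ it satisfies
\begin{equation}\label{key}
\sqrt{\eps/\pi}\,R_0(z_\pm)f=V_\pm(z)(Ff)(\gl)+o(1)\qquad\text{as }\eps\to+0.
\end{equation}
\end{lem}

\begin{proof}
Let first $f=\sum_j\gamma(\mu_j)u_j\in\kD$. For small $\eps$, \eqref{gamma} and
\eqref{polar} give
\begin{equation*}
\sqrt\eps\,R_0(z_\pm)f=V_\pm(z)\sum_j\frac{N(z)u_j}{z_\pm-\mu_j}
-\sqrt\eps\,\sum_j\frac{\gamma(\mu_j)u_j}{z_\pm-\mu_j}.
\end{equation*}
The last term tends to zero and $V_\pm(z)$ is isometric. So \eqref{key} holds
wherever $M(\gl)$ exists, with
$(Ff)(\gl):=\pi^{-1/2}\sum_j(\gl-\mu_j)^{-1}N(\gl)u_j\in\kH_\gl$. Taking norms
in \eqref{key} gives $\|(Ff)(\gl)\|=p_f(\gl)$ a.e., hence $\|Ff\|\le\|f\|$ by
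\eqref{fatou}. In particular $Ff=0$ if $f=0$, so $F$ is a well defined linear
contraction on $\kD$. Since $\kD$ is dense, $F$ extends to $\gotH$ by
continuity.

For arbitrary $f\in\gotH$ choose $f_k\in\kD$ with $f_k\to f$. As \eqref{key}
holds for $f_k$, we have for all $k$ and a.e.\ $\gl$
\begin{multline*}
\limsup_{\eps\to+0}
\bigl\|\sqrt{\eps/\pi}\,R_0(z_\pm)f-V_\pm(z)(Ff)(\gl)\bigr\|\\
\le p_{f-f_k}(\gl)+\bigl\|(F(f-f_k))(\gl)\bigr\|.
\end{multline*}
The right hand side has $L^2(\bR)$-norm at most $2\|f-f_k\|$, so it tends to
zero a.e.\ along a subsequence. The left hand side does not depend on $k$ and
therefore vanishes a.e.
\end{proof}

\begin{lem}\label{spec}
The restriction of $F$ to $\gotH^{ac}(A_0)$ is a spectral representation of
$A_0^{ac}$ in $L^2(\bR,\mu_L,\kH_\gl)$.
\end{lem}

\begin{proof}
Taking norms in \eqref{key} and using \eqref{fatou}, we get
\begin{equation*}
\int_\delta\|(Ff)(\gl)\|^2\,d\gl=\|E_0(\delta)P^{ac}(A_0)f\|^2
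\end{equation*}
for all $f\in\gotH$ and all Borel sets $\delta$. Hence $F$ is isometric on
$\gotH^{ac}(A_0)$ and zero on its orthogonal complement. The same identity shows
that $FE_0(\delta)f$ vanishes a.e.\ outside $\delta$ and that
$FE_0(\bR\setminus\delta)f$ vanishes a.e.\ on $\delta$. Their sum is $Ff$, so
$FE_0(\delta)=\chi_\delta F$.

It remains to show that the closed subspace $\ran F$ is the whole space. Let
$h\in L^2(\bR,\mu_L,\kH_\gl)$ be orthogonal to it. Then $h$ is orthogonal to
$\chi_\delta F\gamma(i)u$ for all $\delta$ and $u$, and \eqref{defF} gives
$(h(\gl),N(\gl)u)=0$ a.e. Letting $u$ run through a basis of $\kH$, we find
$h(\gl)\perp\kH_\gl$ a.e. Thus $h=0$.
\end{proof}

We can now prove \cite[Theorem~3.8]{BMN08}.

\begin{thm}[Behrndt, Malamud, Neidhardt]\label{main}
Let $A$ be a densely defined closed simple symmetric operator in $\gotH$ with
equal finite deficiency indices, and let $M$ be the Weyl function of a boundary
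triplet $\{\kH,\Gamma_0,\Gamma_1\}$ for $A^*$. Put
$A_0=A^*\!\upharpoonright\ker(\Gamma_0)$ and
$A_\Theta=A^*\!\upharpoonright\Gamma^{-1}\Theta$, where $\Theta$ is any
selfadjoint relation in $\kH$. Then $A_0^{ac}$ has a spectral representation in
$L^2(\bR,\mu_L,\kH_\gl)$ in which the scattering matrix of $\{A_\Theta,A_0\}$ is
\begin{equation}\label{formula}
S_\Theta(\gl)=I_{\kH_\gl}+2i\sqrt{\imag M(\gl)}\,
\bigl(\Theta-M(\gl)\bigr)^{-1}\sqrt{\imag M(\gl)}\in[\kH_\gl]
\end{equation}
for a.e.\ $\gl\in\bR$. Here $M(\gl)=M(\gl+i0)$ and
$\kH_\gl=\ran(\imag M(\gl))$.
\end{thm}

\begin{proof}
We use the representation $F$ of Lemma~\ref{spec}. Let $f_-\in\gotH^{ac}(A_0)$
and $f_+:=S_\Theta f_-$. By completeness $g:=W_-f_-=W_+f_+$, so the bounded
functions
\begin{equation*}
d_\pm(t):=e^{\mp itA_\Theta}g-e^{\mp itA_0}f_\pm
\end{equation*}
tend to zero as $t\to+\infty$. The spectral theorem gives
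\begin{equation*}
R_\Theta(z_\pm)g-R_0(z_\pm)f_\pm
=\pm i\int_0^\infty e^{\pm i\gl t}e^{-\eps t}d_\pm(t)\,dt,
\end{equation*}
and hence, by Plancherel's theorem,
\begin{equation*}
\frac{\eps}{\pi}\int_\bR\|R_\Theta(z_\pm)g-R_0(z_\pm)f_\pm\|^2\,d\gl
=2\eps\int_0^\infty e^{-2\eps t}\|d_\pm(t)\|^2\,dt\longrightarrow0
\end{equation*}
as $\eps\to+0$. So there is a sequence $\eps_k\to+0$ along which, for both
signs, $\sqrt\eps\,\|R_\Theta(z_\pm)g-R_0(z_\pm)f_\pm\|\to0$ for a.e.\ $\gl$.
Together with \eqref{key} this gives, along $\eps_k$ and for a.e.\ $\gl$,
\begin{equation}\label{inout}
\sqrt{\eps/\pi}\,R_\Theta(z_\pm)g=V_\pm(z)(Ff_\pm)(\gl)+o(1).
\end{equation}

Now apply the unitary operator $U(z)$ to \eqref{inout} with the lower sign.
Since $U(z)R_\Theta(z_-)=R_\Theta(z_+)$, Lemma~\ref{cayley} yields
\begin{equation*}
\sqrt{\eps/\pi}\,R_\Theta(z_+)g=V_+(z)\Sigma(z)(Ff_-)(\gl)+o(1).
\end{equation*}
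Compare this with \eqref{inout} for the upper sign. As $V_+(z)$ is isometric,
\begin{equation*}
(FS_\Theta f_-)(\gl)=\lim_{k\to\infty}\Sigma(\gl+i\eps_k)(Ff_-)(\gl)
=\bigl(I_\kH+2iN(\gl)T(\gl)N(\gl)\bigr)(Ff_-)(\gl)
\end{equation*}
for a.e.\ $\gl$. The matrix on the right is unitary and leaves
$\kH_\gl=\ran N(\gl)$ invariant. By \eqref{tlim} its restriction to $\kH_\gl$ is
\eqref{formula}.
\end{proof}

\begin{rem}
The same proof covers the trace class formula of \cite{BMN17}, where
$T(z)=-M(z)^{-1}$ and $\kH$ may be infinite-dimensional. In that setting
\eqref{gamma}--\eqref{krein} hold, the wave operators are complete, and
$M(\gl+i0)$ and $M(\gl+i0)^{-1}$ exist a.e.\ as limits in the operator norm
\cite[Sections~2 and~3]{BMN17}. One takes $\kH_\gl$ to be the closure of
$\ran N(\gl)$. The operator $N(z)$ is injective with dense range, which suffices
for \eqref{polar} to define isometries and for the identity in
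Lemma~\ref{cayley}. The other proofs are unchanged.
\end{rem}

Weyl functions of scalar type give the following case, also stated in
\cite{BMN08}.

\begin{cor}\label{cor}
In Theorem~{\rm\ref{main}} suppose that $M=mI_\kH$ with a scalar function $m$
and that $\Theta\in[\kH]$. Then
\begin{equation*}
S_\Theta(\gl)=\bigl(\Theta-\overline{m(\gl)}I_\kH\bigr)
\bigl(\Theta-m(\gl)I_\kH\bigr)^{-1}
\end{equation*}
for a.e.\ $\gl$ with $\imag m(\gl)\neq0$, where $m(\gl)=m(\gl+i0)$.
\end{cor}

\begin{proof}
At these points $\kH_\gl=\kH$. Insert
$2i\imag m(\gl)=m(\gl)-\overline{m(\gl)}$ into \eqref{formula}.
\end{proof}

\section{Scattering systems of Sturm-Liouville operators}\label{four}

Let $A$ be the minimal operator of the expression $-\frac{d^2}{dx^2}+q$ from the
introduction. It is simple and has deficiency indices $(1,1)$. The maps
$\Gamma_0f=f(0)$ and $\Gamma_1f=f'(0)$ form a boundary triplet with
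$A_0=L_\infty$, $A_\Theta=L_\Theta$, $\gamma(z)1=y_z$ and $M=m$, see
\cite[Section~5.1]{BMN08}. The isometries $V_\pm(z)$ send $1$ to the normalized
solutions $y_{z_\pm}/\|y_{z_\pm}\|$, and $\Sigma(z)$ is the number $s(z)$ in
\eqref{scalar}. Corollary~\ref{cor} confirms that $S_\Theta(\gl)=s(\gl+i0)$ for
a.e.\ $\gl$ with $\imag m(\gl)\neq0$.

For $q=0$ we have $y_z(x)=e^{i\sqrt z\,x}$ and $m(z)=i\sqrt z$, where
$\imag\sqrt z>0$. Then $\kH_\gl=\bC$ for $\gl>0$ and $\kH_\gl=\{0\}$ for
$\gl<0$. Comparison with \eqref{defF} on the functions $y_\mu$ shows that $F$ is
the sine transform
\begin{equation*}
(Ff)(\gl)=\frac{1}{\sqrt\pi\,\gl^{1/4}}
\int_0^\infty\sin(\sqrt\gl\,x)f(x)\,dx,\qquad\gl>0.
\end{equation*}
In this representation
$S_\Theta(\gl)=(\Theta+i\sqrt\gl)/(\Theta-i\sqrt\gl)$. This is the familiar
coefficient for which $e^{-i\sqrt\gl\,x}-S_\Theta(\gl)e^{i\sqrt\gl\,x}$
satisfies the boundary condition $f'(0)=\Theta f(0)$.

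\end{document}
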